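\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\In}{\operatorname{Int}^{\Phi}}
\newcommand{\Pa}{\partial^{\Phi}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Small flow boundaries and optimal symbolic extensions]{A characterization of the small flow boundary property and symbolic extensions of optimal multiplicity}
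\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a topological flow has the small flow boundary property if and only if its mean dimension is zero, its periodic points form a set of dimension at most one, and its aperiodic subflows have the marker property. The phase space may be infinite-dimensional and fixed points are allowed. We also prove that an expansive flow without fixed points on an $n$-dimensional space has a strongly isomorphic symbolic extension which is at most $n$-to-one. This bound is optimal for every such flow. For homeomorphisms, the method lowers the bound $2^n$ in Kulesza's theorem on zero-dimensional covers to the optimal $n+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cutting the phase space of a dynamical system into pieces and recording itineraries produces a zero-dimensional extension. The extension is faithful to the extent that orbits avoid the cuts. For $\Z$-systems, the possibility of making negligible cuts is the \emph{small boundary property} \cite{SW91,LW00}. It is equivalent to the existence of a strongly isomorphic zero-dimensional extension (see \cite[Theorem 5.5]{KSz20}). It holds in finite dimension when the periodic points form a zero-dimensional set \cite{Kul95,Lin95}. Under the marker property it is equivalent to the vanishing of mean dimension \cite{Lin99,GLT16}.

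For a flow the cuts are made inside cross-sections. This led Burguet \cite{Bur19} to the \emph{small flow boundary property}, which he established for $C^2$ flows without fixed points having finitely many periodic orbits below each period. Gutman and Shi \cite[Theorem A]{GS} established it for all finite-dimensional flows with no fixed points and countably many periodic orbits. They also remarked that it suffices for the periodic orbits to meet cross-sections in zero-dimensional sets. Recently Downarowicz, Gutman and Liu \cite{DGL26} proved that the property forces zero mean dimension, provided that some time-$\tau$ map is aperiodic. They left open whether this proviso is needed, and noted that no general characterization of the property was known. Our first theorem settles both points.

\begin{thmA}
For any topological flow $(X,\Phi)$ the following are equivalent.
\begin{enumerate}
\item $(X,\Phi)$ has the small flow boundary property.
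\item $(X,\Phi)$ has a strongly isomorphic extension by a transversally zero-dimensional flow.
\item $\mdim(X,\Phi)=0$, the non-fixed periodic points form a set of dimension at most one, and every aperiodic subflow has the marker property.
\end{enumerate}
\end{thmA}

A flow is \emph{transversally zero-dimensional} if the complement of its fixed points has dimension at most one. Without fixed points, these are the suspension flows over zero-dimensional systems, and in that case $(1)\Rightarrow(2)$ is due to Burguet. None of the three conditions in (3) can be omitted (Remark \ref{rem:indep}). In finite dimension only the condition on periodic points remains, and for minimal flows only the condition on mean dimension (Corollary \ref{cor:special}).

Bowen and Walters \cite{BW72} constructed symbolic extensions of expansive flows and asked whether these can preserve entropy. Gutman and Shi \cite[Theorem B]{GS} showed that they can even be strongly isomorphic. They announced, with no explicit bound, that the fibers can also be made uniformly finite. Our second theorem determines the smallest possible bound.

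\begin{thmB}
Let $(X,\Phi)$ be a topological flow whose non-fixed points form a set of finite dimension $n\ge1$, and whose non-fixed periodic points form a set of dimension at most one. Then it has a strongly isomorphic, transversally zero-dimensional extension which is at most $n$-to-one. Every transversally zero-dimensional extension has a fiber with at least $n$ points.

Every expansive flow $(X,\Phi)$ without fixed points has a strongly isomorphic symbolic extension which is at most $(\dim X)$-to-one.
\end{thmB}

To our knowledge, the optimal bound is new even in discrete time. Kulesza \cite{Kul95} covered an $n$-dimensional system with a zero-dimensional set of periodic points by a zero-dimensional system, with fibers of at most $(n+1)^n$ points. Ikegami, Kato and Ueda \cite{IKU13} reduced this to $2^n$. Kato and Matsumoto \cite{KM20} extended the bound $2^n$ to a class of non-invertible maps.

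\begin{corC}
Let $T$ be a homeomorphism of a compact metric space $X$ of finite dimension $n$, whose periodic points form a set of dimension at most zero. Then $(X,T)$ has a strongly isomorphic zero-dimensional extension which is at most $(n+1)$-to-one. If $T$ is expansive, the extension can be taken to be a subshift. No zero-dimensional extension is at most $n$-to-one.
\end{corC}

The improvement comes from giving the cuts a memory. General position ensures that an orbit meets the cuts at most $d$ times, where $d$ is the dimension of a cross-section. With fixed cuts, each meeting may double the number of itineraries. We let the position of a cut depend on the recent itinerary, and we put the cuts belonging to different itineraries in general position as well. Each meeting then adds only one itinerary, and $2^d$ becomes $d+1$.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains definitions and the results that we quote. Theorem A is proved in Section \ref{sec:A}. Theorem B and Corollary C are proved in Section \ref{sec:B}. The Appendix constructs a family of cross-sections used in both proofs.

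\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A \textbf{flow} $(X,\Phi)$ is a continuous action of $\R$ on a compact metric space $(X,\dist)$. We write $\Phi_I(A)=\bigcup_{t\in I}\Phi_t(A)$. The set of fixed points is $\Fix(X)$, and the set of \emph{non-fixed} periodic points is $\Per(X)$. The flow is \textbf{aperiodic} if both are empty. A \textbf{subflow} is a non-empty closed invariant set. The space $C(\Omega)$ of real continuous functions on a compact space $\Omega$ carries the supremum norm. A property is \textbf{generic} if it holds on a dense $G_\delta$ set.

Suppose that an open set $U$ meets every orbit. Then $X$ is covered by finitely many translates of open sets whose closures lie in $U$. Hence:
\begin{equation}\label{eq:synd}
\text{a compact subset of $U$ meets every orbit segment of some fixed length.}
\end{equation}

\subsection{Null sets}
For a Borel set $B$ let $\ocap(B)=\sup_\mu\mu(B)$, the supremum being over invariant probability measures. The set is \textbf{null} if $\ocap(B)=0$. We use the same terms for homeomorphisms.

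\begin{lem}\label{lem:cap}
\begin{enumerate}
\item[(a)] If closed sets $B_j$ decrease to $B$, then $\ocap(B_j)\to\ocap(B)$. This holds for flows and for homeomorphisms.
\item[(b)] If every orbit spends an asymptotic proportion at most $c$ of its forward time in a Borel set $B$, then $\ocap(B)\le c$.
\item[(c)] If $B$ is closed and $\ocap(B)<1$, then every orbit segment of some fixed length leaves $B$.
\item[(d)] For a homeomorphism $T$ and a closed set $B$,
\[\limsup_{j\to\infty}\tfrac1j\max_x|\{0\le i<j:T^ix\in B\}|\le\ocap(B).\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (d) follow by taking weak$^*$ limits, of nearly maximizing measures and of empirical measures respectively, because $\mu\mapsto\mu(F)$ is upper semicontinuous for closed $F$. Part (b) follows from the theorems of Fubini and Fatou. In (c), the set $B$ contains no orbit, since every orbit closure carries an invariant measure. Now apply \eqref{eq:synd}.
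\end{proof}

\subsection{Cross-sections and flow boundaries}
A \textbf{closed cross-section} is a compact set $S\subset X$ for which there is $\gamma>0$, called a \textbf{gap}, with $S\cap\Phi_t(S)=\emptyset$ for $0<t\le\gamma$. Then $\Phi$ embeds $S\times[0,\gamma]$ in $X\setminus\Fix(X)$. The points of
\[H_S(x)=\{t\in\R:\Phi_tx\in S\}\]
are more than $\gamma$ apart. The \textbf{flow interior} of $S$ is $\In S=S\cap\Int\Phi_{[-\gamma/2,\gamma/2]}(S)$, which does not depend on $\gamma$. The \textbf{flow boundary} is $\Pa S=S\setminus\In S$. We use the following facts.

\begin{enumerate}
\item[(C1)] $\In S$ is open in $S$. If $O\subset\In S$ is open in $S$, then $\Phi_{(-\epsilon,\epsilon)}(O)$ is open in $X$ for every $\epsilon>0$ \cite[Lemmas 2.1 and 2.2]{Bur19}. It follows that $\In S_0=\Int_S S_0\cap\In S$ for closed $S_0\subset S$.
\item[(C2)] Every non-fixed point lies in the flow interior of a closed cross-section \cite[p.~270]{Whi33}.
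\item[(C3)] The union of two disjoint closed cross-sections $S,S'$ is a closed cross-section, and $\Pa(S\cup S')\subset\Pa S\cup\Pa S'$. This is immediate from the definitions.
\end{enumerate}

A closed subset $L$ of a closed cross-section is \textbf{small} if $\Phi_\R(L)$ is null, or equivalently if $\Phi_{[0,\gamma]}(L)$ is null.

\begin{df}[\cite{Bur19}]
A flow has the \textbf{small flow boundary property} if, for every closed cross-section $S'$ and every $x\in\In S'$, there is a closed set $S\subset S'$ such that $x\in\In S$ and $\Pa S$ is small.
\end{df}

Earlier papers assume in addition that there are no fixed points. We do not, and the definition imposes no condition at fixed points.

\subsection{Extensions}
An \textbf{extension} $\pi:(Y,\Psi)\to(X,\Phi)$ is a continuous equivariant surjection. The points of $X$ with more than one preimage form an invariant $F_\sigma$ set. The extension is \textbf{strongly isomorphic} if this set is null. It is \textbf{symbolic} if $Y$ is the suspension flow over a subshift on a finite alphabet, under a positive continuous roof function.

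A flow $Y$ is \textbf{transversally zero-dimensional} if $\dim(Y\setminus\Fix(Y))\le1$. If it has no fixed points, it is then conjugate to a suspension flow over a zero-dimensional system, under a positive continuous roof function \cite[\S2.1.5]{Bur19}.

\subsection{Mean dimension and markers}
Put $\dist_T(x,y)=\max_{0\le t\le T}\dist(\Phi_tx,\Phi_ty)$. Let $\Widim_\epsilon(X,\dist_T)$ be the least $k$ such that $X$ has a finite open cover of multiplicity at most $k+1$ by sets of $\dist_T$-diameter less than $\epsilon$. Equivalently, it is the least dimension of a compact metric space to which $X$ maps continuously with fibers of $\dist_T$-diameter less than $\epsilon$. The \textbf{mean dimension} \cite{LW00,GJ20} is
\[\mdim(X,\Phi)=\sup_{\epsilon>0}\lim_{T\to\infty}\frac{\Widim_\epsilon(X,\dist_T)}{T}.\]

\begin{df}
An aperiodic flow has the \textbf{marker property} if for every $T>1$ there is an open set $U$ which meets every orbit and satisfies $U\cap\Phi_{[1,T]}(U)=\emptyset$.
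\end{df}

We will use Krieger's marker lemma \cite[Lemma 2]{Kri82}: for every $j$, an aperiodic zero-dimensional $\Z$-system has a clopen set which meets every orbit and whose return times exceed $j$.

\subsection{Facts from dimension theory}
All spaces are separable metric, and $\dim\emptyset=-1$.
\begin{enumerate}
\item[(D1)] A countable union of closed sets of dimension at most $d$ has dimension at most $d$ \cite[Theorem III 2]{HW41}.
\item[(D2)] $\dim(K\times[0,1])=\dim K+1$ for non-empty compact $K$ \cite{Hur35}.
\item[(D3)] If $K$ is compact and $\dim K\le d$, the maps which omit the origin are open and dense in $C(K,\R^{d+1})$ \cite[Theorem VI 1]{HW41}.
\item[(D4)] If $Y\to X$ is a closed continuous surjection which is at most $k$-to-one, then $\dim X\le\dim Y+k-1$ \cite[Theorem 1.12.2]{Eng95}.
\end{enumerate}
By (D2), if $\dim(X\setminus\Fix(X))=n\geq1$, then closed cross-sections have dimension at most $n-1$.

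\section{Characterizing the small flow boundary property}\label{sec:A}

\subsection{Statement of the main theorem}
We prove Theorem A with one more equivalent condition.

\begin{thm}[=Theorem A]\label{thm:A}
For any flow $(X,\Phi)$ the following are equivalent.
\begin{enumerate}
\item The small flow boundary property holds.
\item There is a strongly isomorphic, transversally zero-dimensional extension.
\item $\mdim(X,\Phi)=0$, $\dim\Per(X)\le1$, and every aperiodic subflow has the marker property.
\item For every closed cross-section $K$, a generic $f\in C(K)$ has a small zero set.
\end{enumerate}
\end{thm}

The main implication is $(3)\Rightarrow(4)$. We cover most of the space by a tall tower. On the tower we cut by a function which depends on few parameters along each passage. The tower need not reach the periodic orbits, so near them we use a second function which does not vanish there. Passing from one function to the other costs only one more parameter per passage.

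\subsection{General position}
The following lemma is a Baire category form of the general position arguments of \cite{Kul95,Lin95,GS}. In this section we apply it with $\Omega=K$. The general case is needed in Section \ref{sec:B}.

\begin{lem}\label{lem:gp}
Let $K$ be a closed cross-section, $\Omega$ a compact metric space and $q:\Omega\to K$ a continuous map. Suppose that $\Omega$ is a countable union of compact sets on each of which $q$ is injective.
\begin{enumerate}
\item[(a)] If $\dim K\le d$, where $d\ge0$, then a generic $f\in C(\Omega)$ has at most $d$ zeros in $q^{-1}(O)$ for every orbit $O$.
\item[(b)] If $\dim\Per(X)\le1$, then a generic $f\in C(\Omega)$ has no zeros in $q^{-1}(\Per(X))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a gap for $K$. Intersect the given compact sets with the closures of the members of a countable base. This gives a countable family $\mathcal B$ of compact sets on which $q$ is injective, such that any finitely many distinct points lie in pairwise disjoint members of $\mathcal B$.

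(a) Fix pairwise disjoint $B_0,\dots,B_d\in\mathcal B$ and intervals $I_1,\dots,I_d$ of the form $[j\gamma,(j+1)\gamma]$, $j\in\Z$. Consider the compact set
\[Q=\{(\omega_0,\dots,\omega_d)\in B_0\times\dots\times B_d:\ q(\omega_i)\in\Phi_{I_i}(q(\omega_0))\text{ for }1\le i\le d\}.\]
An orbit segment of length $\gamma$ meets $K$ at most once. So any one coordinate of a point of $Q$ determines the others. Thus the projections $p_i:Q\to B_i$ are embeddings with disjoint images, and $\dim Q\le d$ because $B_0$ embeds in $K$.

By Tietze's theorem the bounded linear map
\[C(\Omega)\to C(Q,\R^{d+1}),\qquad f\mapsto(f\circ p_0,\dots,f\circ p_d),\]
is onto, hence open. By (D3), for an open dense set of $f$ no point of $Q$ consists of $d+1$ zeros of $f$. There are countably many sets $Q$, and any $d+1$ distinct points over one orbit form a point of one of them.

(b) The set $P_j=\{y\in K:\Phi_ty=y\text{ for some }t\in[\gamma,j]\}$ is compact, and $P_j\times[0,\gamma]$ embeds in $\Per(X)$. So $\dim P_j\le0$ by (D2). Apply the preceding paragraph with $d=0$ to the sets $Q=B\cap q^{-1}(P_j)$, where $B\in\mathcal B$ and $j\ge1$.
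\end{proof}

\subsection{Key lemma}
The function $\ell$ below is a continuous-time version of a construction of Lindenstrauss \cite[\S3]{Lin99}. The use of generic coefficients follows \cite[\S6]{Lin99}.

\begin{lem}\label{lem:key}
Assume condition (3) of Theorem \ref{thm:A}. Let $K$ be a closed cross-section with gap $\gamma\le1$, let $A,B\subset K$ be disjoint closed sets, and let $\delta>0$. Then there is $g\in C(K)$, positive on $A$ and negative on $B$, such that
\[\ocap\big(\Phi_{[0,\gamma]}(g^{-1}(0))\big)<\delta.\]
\end{lem}

\begin{proof}
\emph{Step 1: constants.}
By Lemma \ref{lem:gp}(b) there is $f\in C(K)$, positive on $A$ and negative on $B$, whose zero set $N$ contains no periodic point.

If $y,y'\in K$, $|s|\le\gamma$ and $y=\Phi_sy'$, then $s=0$ and $y=y'$. By compactness there is therefore $\theta>0$ such that, for $y,y'\in K$ and $|s|\le\gamma$,
\begin{equation}\label{eq:theta}
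\dist(y,\Phi_sy')<\theta\ \Longrightarrow\ |s|<\tfrac\gamma2\text{ and $\{y,y'\}$ misses $A$ or $B$.}
\end{equation}
Since $\mdim(X,\Phi)=0$, there are $M>1$ and a finite open cover $(U_v)$ of $X$, by sets of $\dist_M$-diameter less than $\theta$, whose multiplicity $k$ satisfies $(k+2)/M<\delta/2$. Let $(\varphi_v)$ be a partition of unity subordinate to it. Choose $T>2$ with $(2M+2)/T<\delta/2$.

\smallskip
\emph{Step 2: a tower.}
The compact set $N^*=\Phi_{[-2M,2M]}(N)$ contains no fixed or periodic point. So $C=\bigcap_t\Phi_t(N^*)$ is either empty or an aperiodic subflow. By the marker property and \eqref{eq:synd}, some compact subset of $C$ meets every orbit in $C$ and is disjoint from its image under $\Phi_{[1,T]}$. A sufficiently small closed neighborhood $F$ of this set in $X$ satisfies
\[F\cap\Phi_{[1,T]}(F)=\emptyset.\]
If $C=\emptyset$, take $F=\emptyset$.

The open set $\Int F\cup(X\setminus N^*)$ meets every orbit in $X$. By \eqref{eq:synd} there is a continuous $\psi\ge0$, supported in this open set, which is positive somewhere on every orbit segment of some fixed length $L$. Define
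\[\ell(x)=\int_0^\infty\exp\Big(-\int_0^s\psi(\Phi_{-u}x)\,du\Big)\,ds.\]
By compactness, $\int_0^L\psi(\Phi_{-u}x)\,du\ge c$ for some $c>0$ and all $x$. So the integrand is at most $e^{-c\lfloor s/L\rfloor}$, and $\ell$ is continuous. Splitting the outer integral at $s=t$ gives
\begin{equation}\label{eq:level}
\ell(\Phi_tx)=\ell(x)+t\quad\text{if $t\ge0$ and $\psi=0$ on }\Phi_{[0,t]}(x).
\end{equation}
Define compact sets
\begin{gather*}
S=\{z:\ell(z)\in M\Z\text{ and }\psi=0\text{ on }\Phi_{[0,M]}(z)\},\qquad\Theta=\Phi_{[0,M-1]}(S),\\
W=\Phi_{[-M,M]}(\supp\psi\setminus\Int F).
\end{gather*}
By \eqref{eq:level}, the visits of an orbit to $S$ are at least $M$ apart. So $\Phi$ maps $S\times[0,M-1]$ homeomorphically onto $\Theta$. Moreover
\begin{equation}\label{eq:cover}
X=\Phi_{[0,M]}(S)\cup\Phi_{[-M,M]}(F)\cup W.
\end{equation}
Indeed, if $x$ lies in neither of the last two sets, then $\psi=0$ on $\Phi_{[-M,M]}(x)$. Hence $\Phi_{-t}x\in S$, where $t\in[0,M)$ is the residue of $\ell(x)$ modulo $M$.

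Since $\supp\psi\setminus\Int F$ misses $N^*$, no orbit segment of length $M$ meets both $W$ and $N$. So there is a continuous $\chi:S\to[0,1]$ such that $\chi(z)=1$ if $\Phi_{[0,M]}(z)$ meets $N$, and $\chi(z)=0$ if $\Phi_{[0,M]}(z)$ meets $W$.

\smallskip
\emph{Step 3: the function $g$.}
Let $\Gamma_v=\{t\in[0,M]:\Phi_t(U_v)\cap K\ne\emptyset\}$. Suppose that $z,z'\in U_v$, that $t,t'\in[0,M]$ satisfy $|t-t'|\le\gamma$, and that $y=\Phi_tz$ and $y'=\Phi_{t'}z'$ lie in $K$. Then
\[\dist(y,\Phi_{t-t'}y')=\dist(\Phi_tz,\Phi_tz')<\theta,\]
so \eqref{eq:theta} applies. Thus two points of $\Gamma_v$ differ by less than $\gamma/2$ or by more than $\gamma$. Consequently $|t-t'|<\gamma/2$ is an equivalence relation on $\Gamma_v$ with finitely many classes. By \eqref{eq:theta} again, for each class $\kappa$ the set $\Phi_\kappa(U_v)\cap K$ misses $A$ or $B$.

Choose real numbers $c_{v,\kappa}$, algebraically independent over $\mathbb Q$, such that $c_{v,\kappa}$ is positive if $\Phi_\kappa(U_v)$ meets $A$ and negative otherwise. Put $c_v(t)=c_{v,\kappa}$ for $t\in\kappa$. The function $c_v$ is locally constant on $\Gamma_v$.

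On $K\cap W$ put $g=\sgn f$. For $y=\Phi_tz\in K\cap\Theta$, with $z\in S$ and $t\in[0,M-1]$, put
\begin{equation}\label{eq:g}
g(y)=(1-\chi(z))\sgn f(y)+\chi(z)\sum_{v:\,z\in U_v}\varphi_v(z)c_v(t).
\end{equation}
The two definitions agree on $\Theta\cap W\cap K$, where $\chi(z)=0$. Both are continuous, because $\sgn f$ is bounded and is continuous off $N$, the set $W$ misses $N$, and $1-\chi(z)=0$ when $y\in N$. Where it is defined, $g$ is positive on $A$ and negative on $B$.

Use Tietze's theorem to extend $g$ first to a positive function on $A$ and a negative function on $B$, and then to all of $K$. Let $Z=g^{-1}(0)$. Note that $Z\cap W=\emptyset$.

\smallskip
\emph{Step 4: counting zeros.}
We claim that for each $z\in S$ the segment $\Phi_{[0,M-1]}(z)$ contains at most $k$ points of $Z$. Let $v_1,\dots,v_r$ be the indices with $z\in U_v$, so that $r\le k$. Suppose that $\Phi_{t_i}z\in Z$ for distinct $t_0,\dots,t_r\in[0,M-1]$. Put $s_i=\sgn f(\Phi_{t_i}z)$ if $\chi(z)<1$, and $s_i=1$ if $\chi(z)=1$. In both cases $s_i=\pm1$. By \eqref{eq:g}, the square matrix with rows
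\[\big(s_i,\ c_{v_1}(t_i),\ \dots,\ c_{v_r}(t_i)\big),\qquad 0\le i\le r,\]
annihilates the non-zero vector $(1-\chi(z),\chi(z)\varphi_{v_1}(z),\dots,\chi(z)\varphi_{v_r}(z))$.

The $t_i$ are more than $\gamma$ apart, so they lie in distinct classes of each $\Gamma_{v_j}$. Thus the entries outside the first column are distinct members of an algebraically independent family. The determinant is a non-zero integer polynomial in these entries, so it does not vanish. This contradiction proves the claim.

By \eqref{eq:cover},
\[\Phi_{[0,\gamma]}(Z)\subset\Phi_{[0,\gamma]}(Z\cap\Theta)\cup\Phi_{[M-1,M+1]}(S)\cup\Phi_{[-M,M+1]}(F).\]
Each visit of an orbit to $S$ accounts for time at most $k\gamma+2$ in the first two sets. Two visits to $F$ are less than $1$ or more than $T$ apart. So they occur in groups of duration at most $1$, separated by at least $T$, and each group accounts for time at most $2M+2$ in the third set. Lemma \ref{lem:cap}(b) gives
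\[\ocap(\Phi_{[0,\gamma]}(Z))\le\frac{k+2}{M}+\frac{2M+2}{T}<\delta.\qedhere\]
\end{proof}

\subsection{Marked orbits}\label{sub:marked}
As in \cite{BW72,Bur19}, our extensions record passages through cross-sections. We allow the decision to record a passage to depend on earlier decisions.

For an open interval $I\subset\R$, consider the subsets of $I$ whose points are at least $\gamma$ apart. Identify them with their counting measures and use the vague topology. This space is compact and metrizable. In it, $E_j\to E$ means that every point of $E$ is a limit of points $t_j\in E_j$, and that every subsequential limit in $I$ of points $t_j\in E_j$ belongs to $E$. Translation and restriction to an open subinterval are continuous.

Let $G$ be a closed cross-section with gap $\gamma$. A \textbf{marking} of $x$ is a set $E\subset H_G(x)$. The space
\[\mathcal M(G)=\{(x,E):x\in X,\ E\subset H_G(x)\}\]
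is compact and carries the flow $\Psi_t(x,E)=(\Phi_tx,E-t)$. Its fiber over $x$ is $\{0,1\}^{H_G(x)}$ with the product topology. For $R>0$ the space of \textbf{pasts}
\[\Omega_R(G)=\{(y,P):y\in G,\ P\subset H_G(y)\cap(-R,0)\}\]
is also compact.

\begin{df}
A \textbf{rule} on $G$ with \textbf{memory} $R$ is a function $f\in C(\Omega_R(G))$ such that $f(y,P)<0$ whenever $y\in\Pa G$. For $(x,E)\in\mathcal M(G)$ and $t\in H_G(x)$, write
\[f_t(x,E)=f\big(\Phi_tx,(E-t)\cap(-R,0)\big).\]
For $\rho\ge0$, let $Y(f,\rho)$ be the set of $(x,E)\in\mathcal M(G)$ such that
\[f_t(x,E)\ge-\rho\ \text{ for }t\in E,\qquad f_t(x,E)\le\rho\ \text{ for }t\in H_G(x)\setminus E.\]
The rule is \textbf{decisive} if $Y(f,0)\to X$ is strongly isomorphic.
\end{df}

A rule with memory $R$ is also a rule with any larger memory. A function in $C(G)$ which is negative on $\Pa G$ is a rule that ignores the past.

\begin{lem}\label{lem:rule}
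$Y(f,\rho)$ is a subflow of $\mathcal M(G)$ and projects onto $X$.
\end{lem}

\begin{proof}
Invariance is clear. Let $(x_j,E_j)\in Y(f,\rho)$ converge to $(x,E)$. If $t\in E$, there are $t_j\in E_j$ tending to $t$, so $f_t(x,E)\ge-\rho$. Now let $t\in H_G(x)\setminus E$. If $\Phi_tx\in\Pa G$, then $f_t(x,E)<0$. Otherwise (C1) provides $t_j\in H_G(x_j)$ tending to $t$. For large $j$ we have $t_j\notin E_j$, so $f_t(x,E)\le\rho$. Thus $Y(f,\rho)$ is closed.

Given $x$ and $j$, mark nothing before time $-j$. Go through the later points of $H_G(x)$ in order, marking $t$ exactly when $f_t\ge0$. Any limit point of these markings as $j\to\infty$ lies in $Y(f,0)$.
\end{proof}

Let $S$ be a closed cross-section disjoint from $G$. Forgetting the marks on $S$ is a continuous map $\mathcal M(G\cup S)\to\mathcal M(G)$, since $G$ is clopen in $G\cup S$. If $f$ is a rule on $G$ and $h\in C(S)$ is negative on $\Pa S$, then by (C3) the formula
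\[(f\oplus h)(y,P)=\begin{cases}f(y,P\cap H_G(y)),&y\in G,\\ h(y),&y\in S,\end{cases}\]
defines a rule on $G\cup S$. Forgetting maps $Y(f\oplus h,\rho)$ into $Y(f,\rho)$. If $f$ is decisive and $h^{-1}(0)$ is small, then $f\oplus h$ is decisive.

\begin{df}\label{df:fine}
A \textbf{fine family} is a sequence of pairwise disjoint closed cross-sections $S_m$, $m\geq1$, together with compact sets $K_m\subset\In S_m$, having the following property. For every non-fixed $x$, every neighborhood $V$ of $x$ and every $\epsilon>0$, there is $m$ with $S_m\subset V$ and $x\in\Phi_{(-\epsilon,\epsilon)}(K_m)$. We write $G_m=S_1\cup\dots\cup S_m$.
\end{df}

Fine families exist by Lemma \ref{lem:fine}.

\begin{lem}\label{lem:limit}
Let $(S_m,K_m)$ be a fine family. Let $Y_m\subset\mathcal M(G_m)$ be subflows which project onto $X$, such that forgetting maps $Y_{m+1}$ into $Y_m$. Suppose that $H_{K_m}(x)\subset E$ for all $(x,E)\in Y_m$. Then $Y=\varprojlim Y_m$ is a transversally zero-dimensional extension of $X$.
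\end{lem}

\begin{proof}
The projection $\pi:Y\to X$ is onto by compactness. Write a point of $Y$ as $(x,(E_m)_m)$, where $E_m$ is the set of marks on $S_m$. Then $H_{K_m}(x)\subset E_m\subset H_{S_m}(x)$.

The set $\Sigma_i\subset Y$ defined by $0\in E_i$ is a closed cross-section, and $\pi(\Sigma_i)\subset S_i$. Over a fixed point of $X$ there is a single point, which is fixed. Every other point of $Y$ lies in some $\Psi_\R(\Sigma_i)$. By (D1) and (D2), it suffices to show that each compact set $\Sigma_i$ is totally disconnected. The fibers of $\pi$ are totally disconnected. So it suffices to separate, by a clopen subset of $\Sigma_i$, the points over distinct $x,x'\in S_i$.

Let $\gamma$ be a gap for $S_i$. The compact set
\[Q=\Phi_\gamma(S_i)\cup\Phi_{-\gamma}(S_i)\cup\Phi_{[-\gamma,\gamma]}(x')\]
does not contain $x$. Choose $m$ with $S_m\cap Q=\emptyset$ and $x\in\Phi_{(-\gamma,\gamma)}(K_m)$. On $\Sigma_i$, the open condition $E_m\cap(-\gamma,\gamma)\ne\emptyset$ coincides with the closed condition $E_m\cap[-\gamma,\gamma]\ne\emptyset$. It holds over $x$ and fails over $x'$.
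\end{proof}

\subsection{Necessity of the three conditions}

\begin{prop}\label{prop:nec}
Condition (2) of Theorem \ref{thm:A} implies condition (3).
\end{prop}

\begin{proof}
Let $\pi:(Y,\Psi)\to(X,\Phi)$ be as in (2). Let $X_1$ be the set of points with exactly one preimage. It is invariant and its complement is null, so it meets every subflow. Note that $\pi^{-1}(X\setminus\Fix(X))$ contains no fixed point, so it has dimension at most one.

\smallskip
\emph{Periodic points.} Every periodic orbit meets $X_1$, and hence lies in $X_1$. So $\pi^{-1}(\Per(X))\to\Per(X)$ is a closed continuous bijection, and $\dim\Per(X)\le1$.

\smallskip
\emph{Markers.} Let $C$ be an aperiodic subflow and let $T>1$. Then $\pi^{-1}(C)$ is a suspension flow over an aperiodic zero-dimensional system. By Krieger's lemma, the base has a clopen subset $F$ which meets every orbit and whose return times under the flow exceed $T+1$. For small $\epsilon\in(0,1)$ the set $V=\Psi_{(0,\epsilon)}(F)$ is open in $\pi^{-1}(C)$, and $V\cap\Psi_{[1,T]}(V)=\emptyset$. Hence
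\[U=\{x\in C:\pi^{-1}(x)\subset V\}\]
is open in $C$, and $U\cap\Phi_{[1,T]}(U)=\emptyset$. Every orbit in $C\cap X_1$ meets $U$, because its unique lift meets $V$. The orbits in $C$ which miss $U$ therefore form a closed invariant set disjoint from $X_1$. This set must be empty.

\smallskip
\emph{Mean dimension.} We adapt the counting argument of \cite[Theorem 5.4]{LW00}. Fix $\epsilon>0$ and cover $\Fix(X)$ by $D$ closed subsets of diameter less than $\epsilon$. Then fix $T>0$. Since $\dist_T=\dist$ on $\Fix(X)$, these sets have open neighborhoods $V_1,\dots,V_D$ of $\dist_T$-diameter less than $\epsilon$. The number $D$ does not depend on $T$.

The compact set $\pi^{-1}(X\setminus\bigcup_iV_i)$ has dimension at most one. So it has a finite closed cover of multiplicity at most two whose members have images of $\dist_T$-diameter less than $\epsilon$. These images and the sets $\overline{V_i}$ form a closed cover $F_1,\dots,F_m$ of $X$, of multiplicity at most $D+2$ at each point of $X_1$.

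Let $B_\rho$ be the closed set of points within $\dist_T$-distance $\rho$ of more than $D+2$ of the $F_i$. As $\rho\downarrow0$ these sets decrease to $B_0\subset X\setminus X_1$. If $\nu$ is a $\Phi_T$-invariant probability measure, then $\frac1T\int_0^T(\Phi_s)_*\nu\,ds$ is flow-invariant and gives the invariant set $X_1$ the same mass as $\nu$. So $B_0$ is null for $\Phi_T$.

By Lemma \ref{lem:cap}(a) and (d), we can fix $\rho>0$ such that, for large $j$, at most $j/m$ of the points $x,\Phi_Tx,\dots,\Phi_{(j-1)T}x$ lie in $B_\rho$, for every $x$. We take $\rho$ so small that the open $\rho$-neighborhoods of the $F_i$ for $\dist_T$ still have $\dist_T$-diameter less than $\epsilon$. A partition of unity subordinate to these neighborhoods is a map $\varphi$ from $X$ to the simplex $\Delta$ with $m$ vertices. The map
\[X\to\Delta^j,\qquad x\mapsto(\varphi(\Phi_{iT}x))_{0\le i<j},\]
has fibers of $\dist_{jT}$-diameter less than $\epsilon$. Its image lies in a finite union of products of faces, each product having dimension at most $(D+1)j+m\cdot j/m$. Therefore
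\[\lim_{t\to\infty}\frac{\Widim_\epsilon(X,\dist_t)}{t}\le\frac{D+2}{T}.\]
Letting $T\to\infty$ shows that this limit is zero for every $\epsilon$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
$(3)\Rightarrow(4)$. Let $\gamma\le1$ be a gap for $K$, and let
\[\mathcal O_\delta=\{f\in C(K):\ocap(\Phi_{[0,\gamma]}(f^{-1}(0)))<\delta\}.\]
This set is open, by Lemma \ref{lem:cap}(a) applied to $\Phi_{[0,\gamma]}(\{|f|\le\rho\})$ as $\rho\downarrow0$. Given $f$ and $\epsilon>0$, apply Lemma \ref{lem:key} to $A=\{f\ge\epsilon\}$ and $B=\{f\le-\epsilon\}$, and rescale $g$ so that $\|g\|\le\epsilon$. The function
\[\max(f-\epsilon,0)+\min(f+\epsilon,0)+g\]
is within $2\epsilon$ of $f$ and has the same zeros as $g$. So $\mathcal O_\delta$ is dense, and Baire's theorem gives (4).

$(4)\Rightarrow(1)$. Let $x\in\In S'$. Choose $f\in C(S')$ with a small zero set, positive at $x$ and negative on $\Pa S'$. Let $S=\{f\ge0\}$. By (C1), $\{f>0\}\subset\In S$. So $x\in\In S$ and $\Pa S\subset f^{-1}(0)$.

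$(1)\Rightarrow(2)$. Take a fine family. For each $y\in K_m$, apply (1) to a closed neighborhood of $y$ in $S_m$ contained in $\In S_m$. The flow interiors of finitely many of the resulting sets cover $K_m$. By (C1), their union $O$ is open in $S_m$, its closure lies in $\In S_m$, and its boundary in $S_m$ is small. A suitable continuous function which is positive on $O$ and negative off $\overline O$ gives $h_m\in C(S_m)$ such that
\begin{equation}\label{eq:h}
h_m\ge1\text{ on }K_m,\qquad h_m<0\text{ on }\Pa S_m,\qquad h_m^{-1}(0)\text{ is small}.
\end{equation}
Apply Lemma \ref{lem:limit} to $Y_m=Y(h_1\oplus\dots\oplus h_m,0)$. A point whose orbit avoids the zeros of all the $h_m$ has only one preimage in the limit. So the extension is strongly isomorphic.

$(2)\Rightarrow(3)$ is Proposition \ref{prop:nec}.
\end{proof}

\begin{cor}\label{cor:special}
\begin{enumerate}
\item[(a)] If $X\setminus\Fix(X)$ is finite-dimensional, the small flow boundary property is equivalent to $\dim\Per(X)\le1$.
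\item[(b)] For a minimal flow, it is equivalent to $\mdim(X,\Phi)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:A} in both cases.

(a) By Lemma \ref{lem:gp}, the zero set of a generic $f\in C(K)$ is met only finitely many times by each orbit. So it is small by Lemma \ref{lem:cap}(b), and (4) holds.

(b) A minimal flow is a point, a periodic orbit, or aperiodic. In the last case, any sufficiently small open set satisfies $U\cap\Phi_{[1,T]}(U)=\emptyset$, and it meets every orbit if it is non-empty. So in all cases (3) reduces to $\mdim(X,\Phi)=0$.
\end{proof}

\begin{rem}\label{rem:indep}
Each condition in (3) can fail while the other two hold.
\begin{itemize}
\item There are minimal flows of positive mean dimension \cite{GJ20}.
\item The rigid rotation flow on an annulus has $\dim\Per(X)=2$.
\item Dranishnikov and Levin \cite{DL25} constructed a free isometric $\Z$-action which embeds in no cubical shift. It does not have the small boundary property \cite[Theorem 5.1 and Corollary 10.2]{Mey26}. So its suspension under the roof $1$ does not have the small flow boundary property \cite[Lemma 2.15]{Bur19}. This suspension is aperiodic and equicontinuous, hence of mean dimension zero. By Theorem A, it is the marker condition that fails.
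\end{itemize}
\end{rem}

\section{Extensions of optimal multiplicity}\label{sec:B}

\subsection{Counting patterns}
For a subflow $Y\subset\mathcal M(G)$ and $T\ge0$, let $\#_T(Y,x)$ be the number of distinct sets $E\cap[-T,0]$ with $(x,E)\in Y$. Put
\[B^k_T(Y)=\{x\in X:\#_T(Y,x)\ge k\}.\]

\begin{lem}\label{lem:usc}
The set $B^k_T(Y)$ is closed. If subflows $Y_j$ decrease to $Y$, then the sets $B^k_T(Y_j)$ decrease to $B^k_T(Y)$.
\end{lem}

\begin{proof}
For both statements it suffices to show that $x_j\in B^k_T(Y_j)$ and $x_j\to x$ imply $x\in B^k_T(Y)$. Choose $(x_j,E_j^a)\in Y_j$, $1\le a\le k$, which are pairwise different on $[-T,0]$. Passing to a subsequence, we may assume that they converge to points $(x,E^a)\in Y$.

Fix $a\ne b$. After passing to a further subsequence, and exchanging $a$ and $b$ if necessary, there are $t_j\in(E^a_j\setminus E^b_j)\cap[-T,0]$ converging to some $t\in[-T,0]$. Then $t\in E^a$. The set $E^b_j\subset H_G(x_j)\setminus\{t_j\}$ has no point within the gap $\gamma$ of $t_j$. So $t\notin E^b$.
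\end{proof}

\subsection{Generic rules}
In this subsection and the next we assume that
\[\dim(X\setminus\Fix(X))=n<\infty,\qquad n\ge1,\qquad\dim\Per(X)\le1.\]

\begin{lem}\label{lem:memory}
Let $f$ be a decisive rule on a closed cross-section $G$, let $T\ge1$ and let $\epsilon>0$. Then there is a decisive rule $f'$ on $G$, possibly with larger memory, such that $\|f'-f\|<\epsilon$ and
\[\#_T(Y(f',0),x)\le n\quad\text{for all }x\in X.\]
\end{lem}

\begin{proof}
Regard $f$ as a rule with memory $R>T$, and let $\gamma$ be a gap for $G$.

\smallskip
\emph{Step 1: synchronization.}
As $\rho\downarrow0$, the subflows $Y(f,\rho)$ decrease to $Y(f,0)$. Since $f$ is decisive, $B^2_R(Y(f,0))$ is null. By Lemmas \ref{lem:usc} and \ref{lem:cap}(a), there is $\rho\in(0,\epsilon)$ with $\ocap(B^2_R(Y(f,\rho)))<1$. Lemma \ref{lem:cap}(c) now gives $L$ with the following property. For all $x$ and $t$ there is $s\in[t-L,t]$ such that
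\begin{equation}\label{eq:sync}
\text{all markings of $x$ in $Y(f,\rho)$ agree on $[s-R,s]$.}
\end{equation}

\smallskip
\emph{Step 2: perturbation.}
We check that Lemma \ref{lem:gp} applies to the projection $\Omega_R(G)\to G$. Let $\mathcal I$ be a finite, possibly empty, family of disjoint closed intervals in $(-R,0)$ with rational endpoints and lengths at most $\gamma$. The points $y\in G$ such that $H_G(y)$ meets every $I\in\mathcal I$ form a closed set. On this set the point of $H_G(y)\cap I$ is unique and depends continuously on $y$. So the pairs $(y,H_G(y)\cap\bigcup\mathcal I)$ form a compact set which projects injectively to $G$. These countably many sets cover $\Omega_R(G)$.

Since $\dim G\le n-1$, Lemma \ref{lem:gp} gives a rule $f'$ with memory $R$ and $\|f'-f\|<\rho$, which has at most $n-1$ zeros over each orbit and no zeros over periodic orbits. Note that $Y(f',0)\subset Y(f,\rho)$.

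Fix $x\in X$. For $u\in H_G(x)$, let $b(u)$ be the number of pasts $P$ with $f'(\Phi_ux,P)=0$. For other $u$ put $b(u)=0$. If $x$ is fixed or periodic, then $b=0$. Otherwise the points $\Phi_ux$ are distinct. In all cases
\begin{equation}\label{eq:b}
\sum_{u\in\R}b(u)\le n-1.
\end{equation}

\smallskip
\emph{Step 3: counting.}
Let $\nu(t)$ be the number of distinct sets $E\cap(t-R,t]$ with $(x,E)\in Y(f',0)$. Suppose that $s<t$ and that $(s,t)$ misses $H_G(x)$. Then $E\cap(s-R,s]$ determines $E\cap(t-R,t)$, so the latter set takes at most $\nu(s)$ values.

If $t\notin H_G(x)$, it follows that $\nu(t)\le\nu(s)$. If $t\in H_G(x)$, each of these values corresponds to a past $P$. The sign of $f'(\Phi_tx,P)$ decides whether $t\in E$, except for at most $b(t)$ pasts, each of which has at most two continuations. So $\nu(t)\le\nu(s)+b(t)$. By induction over the points of $H_G(x)$,
\[\nu(t)\le\nu(s)+\sum_{s<u\le t}b(u)\qquad\text{for all }s\le t.\]
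Given $t$, choose $s$ as in \eqref{eq:sync}. Then $\nu(s)=1$. As $T<R$, we obtain
\[\#_T(Y(f',0),\Phi_tx)\le\nu(t)\le1+\sum_{t-L<u\le t}b(u).\]
By \eqref{eq:b} the right side is at most $n$. Moreover, it equals $1$ for all $t$ outside a set of Lebesgue measure at most $(n-1)L$. So $B^2_T(Y(f',0))$ is null by Lemma \ref{lem:cap}(b). Every point with two markings in $Y(f',0)$ lies in an integer translate of this set, because $T\ge1$. Hence $f'$ is decisive.
\end{proof}

\subsection{Construction of the extension}

\begin{thm}\label{thm:opt}
Let $(S_m,K_m)$ be any fine family. There are subflows $Y_m\subset\mathcal M(G_m)$, satisfying the hypotheses of Lemma \ref{lem:limit}, such that $\pi:Y=\varprojlim Y_m\to X$ is strongly isomorphic and at most $n$-to-one.
\end{thm}

\begin{proof}
By Corollary \ref{cor:special}(a) and condition (4) of Theorem \ref{thm:A}, there are functions $h_m$ satisfying \eqref{eq:h}. Let $f_0$ be the empty rule on $G_0=\emptyset$, which is decisive, and let $\rho_0=1/2$.

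Suppose that a decisive rule $f_{m-1}$ on $G_{m-1}$ and a number $\rho_{m-1}\in(0,1/2]$ have been chosen. Then $f_{m-1}\oplus h_m$ is decisive. Lemma \ref{lem:memory} gives a decisive rule $f_m$ on $G_m$ such that
\[\|f_m-f_{m-1}\oplus h_m\|<\rho_{m-1}/2,\qquad B^{n+1}_m(Y(f_m,0))=\emptyset.\]
By Lemma \ref{lem:usc}, compactness and Lemma \ref{lem:cap}(a), there is $\rho_m\in(0,\rho_{m-1}/2)$ such that $Y_m=Y(f_m,\rho_m)$ satisfies
\begin{equation}\label{eq:Ym}
B^{n+1}_m(Y_m)=\emptyset,\qquad\ocap(B^2_m(Y_m))<1/m.
\end{equation}
We have $Y_m\subset Y(f_{m-1}\oplus h_m,\rho_{m-1})$. So forgetting maps $Y_m$ into $Y_{m-1}$. Also $H_{K_m}(x)\subset E$ for $(x,E)\in Y_m$, because $h_m\ge1>\rho_{m-1}$ on $K_m$. Together with Lemma \ref{lem:rule}, this verifies the hypotheses of Lemma \ref{lem:limit}.

Suppose that $x$ has $k$ distinct preimages in $Y$. For some integer $j\geq1$, their images in $Y_j$ are pairwise different on $[-j,j]$. Then $\Phi_jx\in B^k_m(Y_m)$ for all $m\ge2j$. The first part of \eqref{eq:Ym} gives $k\le n$. Taking $k=2$, we see that the points with more than one preimage lie in
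\[\bigcup_{j\ge1}\Phi_{-j}\Big(\bigcap_{m\ge2j}B^2_m(Y_m)\Big).\]
This set is null by the second part of \eqref{eq:Ym}.
\end{proof}

\subsection{Expansive flows}
Let $(X,\Phi)$ be a flow without fixed points which is expansive in the sense of Bowen and Walters. We quote three facts. The third does not require expansiveness.
\begin{enumerate}
\item[(E1)] $X$ is finite-dimensional \cite[Theorem 4.2]{KS81}, and there are countably many periodic orbits \cite[Theorem 5]{BW72}.
\item[(E2)] For every $\eta>0$ there is $\alpha>0$ with the following property \cite[Theorem 3]{BW72}. Let $(t_i)_{i\in\Z}$ and $(t_i')_{i\in\Z}$ have increments in $(0,\alpha]$, with $t_0=t_0'=0$ and $t_i\to\pm\infty$ as $i\to\pm\infty$. If $\dist(\Phi_{t_i}x,\Phi_{t_i'}x')\le\alpha$ for all $i$, then $x'\in\Phi_{[-\eta,\eta]}(x)$.
\item[(E3)] There is $\eta>0$ such that for every $\alpha>0$ there are pairwise disjoint closed cross-sections $S_1,\dots,S_p$, each with gap $\eta$ and diameter at most $\alpha$, and compact sets $K_i\subset\In S_i$ with $X=\Phi_{[0,\alpha]}(K_1\cup\dots\cup K_p)$. See \cite[Lemma 7]{BW72} and \cite[Lemma 5.1]{GS}.
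\end{enumerate}

\begin{proof}[Proof of Theorem B]
The existence statement in the first paragraph follows from Theorem \ref{thm:opt} and Lemma \ref{lem:limit}.

For the lower bound, let $\pi:Y\to X$ be any transversally zero-dimensional extension which is at most $k$-to-one. Its restriction $\pi^{-1}(X\setminus\Fix(X))\to X\setminus\Fix(X)$ is a closed surjection from a space of dimension at most one. So $n\le k$ by (D4).

Now let $(X,\Phi)$ be expansive without fixed points. By (E1) and (D1), the hypotheses of Theorem \ref{thm:opt} hold with $n=\dim X$. Take $\eta$ from (E3), then $\alpha<\eta$ from (E2), and then the pairs $(S_i,K_i)_{i\le p}$ from (E3). Extend these to a fine family by Lemma \ref{lem:fine}, and let $Y$ be given by Theorem \ref{thm:opt}.

Let $Y'$ be the image of $Y$ in $\mathcal M(G_p)$. Since $Y\to Y'$ is onto, the extension $Y'\to X$ is strongly isomorphic and at most $n$-to-one. It remains to show that it is symbolic, which we do as in \cite[\S5]{BW72}.

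Every marking in $Y'$ meets every closed interval of length $\alpha$. Let $Z=\{(x,E)\in Y':0\in E\}$. For $(x,E)\in Z$, list $E$ in increasing order as $(t_i)_{i\in\Z}$ with $t_0=0$. The $t_i$ are continuous functions on $Z$. Their increments are at most $\alpha$ and are bounded away from zero. So $Y'$ is the suspension flow over the return map of $Z$ under the roof $t_1$.

Define $a_i\in\{1,\dots,p\}$ by $\Phi_{t_i}x\in S_{a_i}$. The map $(x,E)\mapsto(a_i)_{i\in\Z}$ is continuous and intertwines the return map with the shift. Suppose that $(x,E)$ and $(x',E')$ have the same image. By (E2), $x'\in\Phi_{[-\eta,\eta]}(x)$. Both points lie in $S_{a_0}$, so $x=x'$. If $t_i=t_i'$, then $t_{i+1}$ and $t_{i+1}'$ are points of $H_{S_{a_{i+1}}}(x)$ less than $\eta$ apart, so they are equal. The same argument works backwards, and hence $E=E'$. Thus the return map of $Z$ is conjugate to a subshift.
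\end{proof}

\begin{rem}
A strongly isomorphic extension is injective over fixed points. So a flow with a fixed point has no such extension by a suspension flow with a positive continuous roof. An expansive flow has only finitely many fixed points, and they are isolated \cite[Lemma 1]{BW72}. Theorem B applies after they are removed.
\end{rem}

\subsection{Homeomorphisms}

\begin{proof}[Proof of Corollary C]
Let $\widehat X$ be the suspension flow over $(X,T)$ under the roof $1$. It has no fixed points, and by (D1) and (D2) we have $\dim\widehat X=n+1$ and $\dim\Per(\widehat X)\le1$. Let $\pi:(Y,\Psi)\to\widehat X$ be given by Theorem B.

The set $Z=\pi^{-1}(X\times\{0\})$ is a $\Psi_1$-invariant closed cross-section of $Y$. It is zero-dimensional by (D2). The extension $(Z,\Psi_1)\to(X,T)$ is at most $(n+1)$-to-one. It is strongly isomorphic because, for every $T$-invariant measure $\mu$, the product of $\mu$ with Lebesgue measure is invariant on $\widehat X$.

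If $T$ is expansive, choose a finite clopen partition of $Z$ whose members have images of diameter less than an expansivity constant. The itinerary of $z\in Z$ then determines $\pi(z)$. So $Z\to X$ factors through the subshift of itineraries, which is the required extension. The last assertion is (D4).
\end{proof}

\section{Appendix}

\subsection{Existence of a fine family}
We make cross-sections disjoint by moving them along the flow, as in \cite[Lemma 7]{BW72}.

\begin{lem}\label{lem:fine}
Every finite, possibly empty, list of pairwise disjoint closed cross-sections $S_i$ with compact sets $K_i\subset\In S_i$ extends to a fine family.
\end{lem}

\begin{proof}
If every point is fixed, use empty sets. Otherwise let $X_j$ be the compact set of points at distance at least $1/j$ from $\Fix(X)$, with $X_j=X$ if there are no fixed points. By (C1) and (C2), $X_j$ is covered by finitely many sets $\Phi_{(-1/j,1/j)}(K)$, where $K\subset\In S$ is compact and $S$ is a closed cross-section of diameter less than $1/j$. We treat these pairs $(S,K)$ one at a time, in order of increasing $j$.

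Let $G$ be the union of the cross-sections listed so far, and let $\gamma<1/j$ be a gap for $S$. For $y\in K$ the set $H_G(y)$ is discrete. So there are a closed neighborhood $S_y$ of $y$ in $S$ and a non-degenerate interval $I_y\subset(0,\gamma)$ with $\Phi_{I_y}(S_y)\cap G=\emptyset$. By (C1), $y$ has a compact neighborhood $K_y$ in $S$ contained in $\In S_y$.

Cover $K$ by $K_{y_1},\dots,K_{y_r}$ and choose distinct times $s_i\in I_{y_i}$. Append the pairs $(\Phi_{s_i}(S_{y_i}),\Phi_{s_i}(K_{y_i}))$ to the list. The new cross-sections miss $G$. They also miss one another, because $0<|s_i-s_{i'}|<\gamma$ for $i\ne i'$.

A non-fixed point $x$ lies in $X_j$ for all large $j$. For such $j$ there is $m$ with $x\in\Phi_{(-2/j,2/j)}(K_m)$, where $S_m$ is the image of a set of diameter less than $1/j$ under some $\Phi_s$ with $0<s<1/j$. By uniform continuity of the flow on $X\times[-2,2]$, this $S_m$ lies in any prescribed neighborhood of $x$ once $j$ is large enough.
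\end{proof}

\end{document}
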